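# Merging and testing opinions: the exact trade-off and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pomatto, Al-Najjar and Sandroni proved that a strategic expert can be tested if his opinion must satisfy the Blackwell–Dubins merging property, and cannot be tested if it is unrestricted. We show that these are the endpoints of an exact law. If persistent disagreement of size $d$ is allowed and the type I error is $\varepsilon$, the value of the manipulation game is $\max(0,1-\varepsilon/d)$. One test handles every finitely additive probability that merges under *some* sequence of yes/no observations, even a sequence the tester never sees. We also compute the value for every restriction on opinions that is invariant under isomorphism. For such restrictions, the statement "testability is equivalent to merging" holds if and only if the continuum hypothesis does.

## 1. Setting and known results

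Let $X$ be a separable metric space with at least two points, let $\Omega=X^{\mathbb N}$, and let $\Sigma$ be a $\sigma$-algebra containing the Borel sets. A *charge* is a finite, nonnegative, finitely additive measure on $\Sigma$. Let $\mathbb P$ be the set of probability charges, and let $\Delta\subseteq\mathbb P$ be the set of strongly nonatomic ones, called *opinions*. Write $\|Q-R\|=\sup_E|Q(E)-R(E)|$, and write $Q\ll P$ if $P(E_n)\to0$ implies $Q(E_n)\to0$.

The *binary case* is $X=\{0,1\}$. There, $x^t$ is the cylinder of length $t$ around the path $x$, and $\mathcal F$ is the algebra generated by the cylinders. We write $P_\sigma$ for the countably additive Borel measure that agrees with $P$ on $\mathcal F$.

A *paradigm* is a nonempty set $\Lambda\subseteq\mathbb P$ of permitted reports. A *test of level* $\varepsilon\in(0,1)$ assigns to each $P\in\Lambda$ an open rejection set $T(P)$ with $P(T(P))\le\varepsilon$. A *strategy* is a countably additive probability $\zeta$ on some $\sigma$-algebra on $\Lambda$ for which all the passing probabilities
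$$p_\zeta(\omega)=\zeta\{P:\omega\notin T(P)\}$$
are defined. It is *finite* if it has finite support. The *value* of the paradigm is
$$v_\varepsilon(\Lambda)=\inf_{T\text{ of level }\varepsilon}\ \sup_\zeta\ \inf_\omega\ p_\zeta(\omega).$$
Our upper bounds hold against all strategies and our lower bounds use only finite ones. So every formula below is also valid when only finite strategies are allowed, as in [1].

Call $\Lambda$ *testable* if $v_\varepsilon(\Lambda)=0$ for all $\varepsilon$. Following [1], call a test *nonmanipulable* if every finite strategy has $p_\zeta=0$ on a nonempty open set. Equivalently, the sets $T(P)$ have the finite intersection property.

In the binary case, let $\Delta_{\rm BD}$ be the set of opinions $P$ that merge with every $Q\ll P$ as the outcomes are observed. The main results of Pomatto, Al-Najjar and Sandroni are the following.

* **[1, Theorem 2]** $v_\varepsilon(\Delta)\ge1-\varepsilon$.
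* **[1, Theorem 3]** $\Delta_{\rm BD}$ has a nonmanipulable test of every level.

They extend the first result to separable metric $X$ and the second to countable discrete $X$. Their companion paper [2] proves a similar dichotomy for a restriction based on the validation of claims.

For countably additive Borel forecasts, nonmanipulable tests were found by Dekel and Feinberg [3] under the continuum hypothesis (CH), and by Olszewski and Sandroni [4] without it. Pomatto [5] characterizes testable paradigms of probability laws and shows that optimal tests are likelihood-ratio tests. Larsson, Ruf and Ramdas [6] use charges to characterize the testability of fixed hypotheses, with no strategic expert. To my knowledge, none of the theorems below appears in this literature.

## 2. New results

Let $G\subseteq\Sigma$ be a family of events, regarded as yes/no observations, and let $\mathcal A(G)$ be the algebra it generates. Say that $P$ *merges under* $G$ if, for every $Q\in\mathbb P$ with $Q\ll P$,
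$$\sum_{C\in\pi,\ Q(C)>0}Q(C)\,\|Q(\cdot\mid C)-P(\cdot\mid C)\|\longrightarrow0\tag{1}$$
along the finite partitions $\pi\subseteq\mathcal A(G)$, directed by refinement. For a sequence of events it is equivalent to observe them in order (see the proof of Lemma 2). So merging under $\mathcal F$ is the Blackwell–Dubins property of [1].

Call $P$ **mergeable** if it merges under some countable $G$, which may depend on $P$. We measure the failure of merging by
$$D(P,G)=\sup\Big\{\|Q-R\|:\ Q,R\in\mathbb P,\ \tfrac{Q+R}2=P,\ Q=R\text{ on }\mathcal A(G)\Big\},$$
$$\delta(P)=\inf_{G\text{ countable}}D(P,G).$$
Such $Q$ and $R$ are compatible with $P$. After any finite number of observations from $G$, the expected distance between their posteriors is still $\|Q-R\|$.

**Theorem 1 (one test for all mergeable reports).** Let $\varepsilon,\eta\in(0,1)$.

(a) There is a test of level $\varepsilon$ on the set of all mergeable $P\in\mathbb P$ such that every strategy has $p_\zeta\le\eta$ on a nonempty open set.

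(b) In the binary case, the test can be chosen so that its restriction to $\Delta_{\rm BD}$ is nonmanipulable.

(c) One cannot take $\eta=0$ in (a), even for opinions and finite strategies.

Parts (a) and (b) contain [1, Theorem 3]. Part (a) needs neither nonatomicity, nor merging under the observed data, nor discreteness of $X$. The gain is strict even among binary opinions: some mergeable opinions have $D(P,\mathcal F)=1$ (Section 5).

In the binary case the test in (a) is easy to describe. The expert names an irrational number $\alpha$. The tester waits for the time $n$ of the first 1, and rejects unless $n\alpha$ is close to an integer.

Put $\varphi_\varepsilon(d)=\max(0,1-\varepsilon/d)$, with $\varphi_\varepsilon(0)=0$.

**Theorem 2 (the exact trade-off).** For $d\in[0,1]$ let $\Lambda_d=\{P\in\mathbb P:\delta(P)\le d\}$. Then
$$v_\varepsilon(\Lambda_d)=v_\varepsilon(\Lambda_d\cap\Delta)=\varphi_\varepsilon(d).$$
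In the binary case, $\Delta_d=\{P\in\Delta:D(P,\mathcal F)\le d\}$ has the same value. If $d<\varepsilon$, then $\Delta_d$ has a nonmanipulable test of level $\varepsilon$.

Since $\Delta_0=\Delta_{\rm BD}$ and $\Delta_1=\Delta$, the two main theorems of [1] are the cases $d=0$ and $d=1$.

We next ask whether merging is necessary. Some condition on the paradigm is needed, since any single opinion forms a testable paradigm.

The *measure algebra* $\mathfrak A(P)$ is the completion of $\Sigma$, modulo null sets, in the metric $P(E\triangle F)$. Two charges are *isomorphic* if there is a measure-preserving Boolean isomorphism between their measure algebras. A paradigm is *invariant* if it is closed under isomorphism. Such a paradigm restricts the structure of the expert's uncertainty, but not which events carry it. Examples are $\Delta$ and $\Lambda_d$.

Let $\mathfrak c=2^{\aleph_0}$. Let $\kappa(P)$ be the mass of the part of $\mathfrak A(P)$ that has Maharam type at least $\mathfrak c$; Section 3 gives a direct definition.

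**Theorem 3 (the converse).** Let $\Sigma$ be the Borel $\sigma$-algebra.

(a) Every invariant paradigm satisfies $v_\varepsilon(\Lambda)=\varphi_\varepsilon\big(\sup_{P\in\Lambda}\kappa(P)\big)$.

(b) An invariant paradigm is testable if and only if each member merges under some family of fewer than $\mathfrak c$ events.

(c) The statement "an invariant paradigm of opinions is testable if and only if all its members are mergeable" is equivalent to CH.

In particular, the conclusion of [1, Theorem 2] already holds when the expert is confined to one isomorphism class with $\kappa=1$.

Finally, in the binary case, call a paradigm *data-invariant* if it is closed under those isomorphisms that send the class of each cylinder to the class of the same cylinder. This weaker condition covers $\Delta_{\rm BD}$, $\Delta_d$, every restriction on finite-horizon forecasts, and intersections of these. Let $\rho_P=(P^\ell)_\sigma$, where $P^\ell$ is the part of $P$ counted by $\kappa(P)$. Define the Neyman–Pearson error
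$$\beta_\varepsilon(\rho,\mu)=\inf\Big\{\int(1-g)\,d\mu:\ g:\Omega\to[0,1]\text{ Borel},\ \int g\,d\rho\le\varepsilon\Big\}.$$

**Theorem 4 (all data-invariant paradigms).** In the binary case with $\Sigma$ Borel, let $\Lambda$ be data-invariant.

(a) With $\mu$ ranging over countably additive Borel probabilities,
$$v_\varepsilon(\Lambda)=\inf_\mu\ \sup_{P\in\Lambda}\ \beta_\varepsilon(\rho_P,\mu).$$

(b) Let $\varepsilon^*=\inf_{x\in\Omega}\sup_{P\in\Lambda}P_\sigma(\{x\})$. A nonmanipulable test of level $\varepsilon$ exists if $\varepsilon>\varepsilon^*$, and does not exist if $\varepsilon<\varepsilon^*$.

The link between expert testing and Neyman–Pearson theory is due to Pomatto [5]. What is new in (a) is that, for open rejection sets and finitely additive reports, the value depends on a report only through $\rho_P$.

We do not decide the boundary case $\varepsilon=\varepsilon^*$. We also do not subsume [1, Theorem 6], whose notion of merging uses observations with infinitely many values.

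## 3. Measure algebras and merging

Identify $\Sigma$ with the clopen algebra of its Stone space. Every charge $S$ extends uniquely to a countably additive measure $\hat S$ on the $\sigma$-algebra generated by the clopen sets, and $\mathfrak A(S)$ is the measure algebra of $\hat S$. Approximation by clopen sets shows that $Q\ll P$ if and only if $\hat Q\ll\hat P$, and that total variation distances are preserved.

A probability $P$ is an opinion if and only if $\Omega$ has finite partitions into events of arbitrarily small probability [7, Theorem 11.4.5]. This holds if and only if $\mathfrak A(P)$ is atomless.

Call $a\in\mathfrak A(S)$ *small* if the metric space $\{b:b\le a\}$ has a dense subset of cardinality less than $\mathfrak c$. This is unaffected by passing to an equivalent finite measure on $a$. Call $S$ *small* if the unit of $\mathfrak A(S)$ is small, and *large* if no nonzero element is small. A large charge has an atomless algebra.

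**Lemma 1.** Every charge is uniquely a sum $P=P^s+P^\ell$ of a small charge and a large charge. The two are mutually singular on the Stone space, so $\mathfrak A(P)=\mathfrak A(P^s)\times\mathfrak A(P^\ell)$.

*Proof.* By König's theorem $\mathfrak c$ has uncountable cofinality, so a countable join of small elements is small. Hence there is a small element $s$ of maximal measure, and it contains all the others. Restricting $\hat P$ to $s$ and to its complement gives the decomposition.

Suppose $P=S+L$ with $S$ small and $L$ large, and let $f=d\hat S/d\hat P$. Then $\{f>0\}$ is small, while $\{f<1\}$ contains no nonzero small element. So $f=1_s$. ∎

We set $\kappa(P)=P^\ell(\Omega)$.

**Lemma 2.** Let $P\in\mathbb P$ and $G\subseteq\Sigma$.

(a) The following are equivalent: $P$ merges under $G$; $\mathcal A(G)$ is dense in $\mathfrak A(P)$; $D(P,G)=0$.

(b) If $|G|<\mathfrak c$, then $\kappa(P)\le D(P,G)$.

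(c) If the closure of $\mathcal A(G)$ contains every $b\le a$, then $D(P,G)\le1-\hat P(a)$.

(d) In the binary case, $P_\sigma(\{x\})\le D(P,\mathcal F)$ for every opinion $P$ and every path $x$.

For $G=\mathcal F$, part (a) is [1, Theorem 8] together with Plachky's criterion [1, Theorem 7].

*Proof.* Work with $\hat P$, and let $\mathcal G$ be the $\sigma$-algebra generated by $G$ on the Stone space. The pairs in the definition of $D$ have densities $1\pm h$, so
$$D(P,G)=\sup\{\|h\|_1:\ |h|\le1,\ \mathbb E[h\mid\mathcal G]=0\}.\tag{2}$$

(a) If $f=d\hat Q/d\hat P$, the sum in (1) equals $\frac12\|f-\mathbb E[f\mid\pi]\|_1$. It converges to $\frac12\|f-\mathbb E[f\mid\mathcal G]\|_1$ along the partitions, and hence along any increasing cofinal sequence of them. So $P$ merges under $G$ exactly when every measurable set belongs to $\mathcal G$ modulo null sets. This says that $\mathcal A(G)$ is dense. In that case (2) vanishes. Otherwise $h=1_b-\mathbb E[1_b\mid\mathcal G]$ is nonzero for some $b$, and (2) is positive.

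(b) Let $\ell$ be the complement of $s$. The set $\{h:|h|\le1_\ell,\ \mathbb E[h\mid\mathcal G]=0\}$ is convex and weak\* compact in $L^\infty$, so it has an extreme point $h$.

Suppose $|h|\le1-\gamma$ on some non-null $a\subseteq\ell$, where $\gamma>0$. Since $a$ is not small, some $b\subseteq a$ is not almost equal to any set $a\cap H$ with $H\in\mathcal G$. Let $\mathbb E_a$ denote expectation under $\hat P(\cdot\mid a)$, and put
$$k=1_a\,(1_b-\mathbb E_a[1_b\mid\mathcal G]).$$
Then $k\neq0$, $|k|\le1_a$ and $\mathbb E[k\mid\mathcal G]=0$. The points $h\pm\gamma k$ contradict extremality. Thus $|h|=1_\ell$, and (2) gives the claim.

(c) If $h$ is admissible in (2), then $h1_a$ is $\mathcal G$-measurable modulo null sets. Hence $\int h\cdot h1_a\,d\hat P=0$, so $h$ vanishes on $a$.

(d) Let $e=\bigcap_tx^t$, with the intersection taken in the Stone space. It has measure $P_\sigma(\{x\})$, and each member of $\mathcal G$ contains it or misses it. Split $e$ into two parts of equal measure. In (2), take $h=1$ on one part, $h=-1$ on the other, and $h=0$ elsewhere. ∎

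The infimum defining $\delta$ is attained, because $D(P,G)$ decreases as $G$ grows and a countable union of countable families is countable. We therefore have the following.

* $P$ is mergeable $\iff$ $\mathfrak A(P)$ is separable $\iff$ $\delta(P)=0$.
* $P$ merges under some family of fewer than $\mathfrak c$ events $\iff$ $\kappa(P)=0$.
* $\kappa(P)\le\delta(P)$, and in the binary case $\delta(P)\le D(P,\mathcal F)$.

## 4. Constructing tests

For disjoint events $C_1,C_2,\dots$ and $W\subseteq\mathbb N$, write $C_W=\bigcup_{n\in W}C_n$. For irrational $\alpha$ and $\eta\in(0,1)$, let
$$B(\alpha,\eta)=\{n:\operatorname{dist}(n\alpha,\mathbb Z)\le\eta/2\}.$$
By Weyl's equidistribution theorem, this set has asymptotic density $\eta$.

The next lemma is the key step. It is related to the known fact that finitely additive extensions of asymptotic density have Maharam type $\mathfrak c$; see [8, Theorem 6.2].

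**Lemma 3.** Let $S$ be a small charge, let $(C_n)$ be disjoint events, and let $\gamma>0$ and $\eta\in(0,1)$. There is an irrational $\alpha$ with
$$S\big(C_{\mathbb N\setminus B(\alpha,\eta)}\big)\le\gamma.$$

*Proof.* Give the bounded measurable complex functions on $\Omega$ the seminorm $\int|f|\,dS$. They have a dense subset of cardinality less than $\mathfrak c$: take simple functions with coefficients in $\mathbb Q+i\mathbb Q$ over a dense family of fewer than $\mathfrak c$ events.

Put $f_\theta=\sum_ne^{2\pi in\theta}1_{C_n}$, where $\theta$ ranges over representatives of $\mathbb R/\mathbb Q$. There are $\mathfrak c$ representatives. So for two distinct ones $\theta,\theta'$, the functions $f_\theta$ and $f_{\theta'}$ lie within $\eta\gamma$ of the same member of the dense set. Thus $\int|f_\theta-f_{\theta'}|\,dS\le2\eta\gamma$.

The number $\alpha=\theta-\theta'$ is irrational. On $C_n$ with $n\notin B(\alpha,\eta)$,
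$$|f_\theta-f_{\theta'}|=|e^{2\pi in\alpha}-1|\ge4\operatorname{dist}(n\alpha,\mathbb Z)>2\eta.$$
Markov's inequality finishes the proof. ∎

**Lemma 4.** Let $(C_n)$ be disjoint nonempty open sets. Suppose $T(P)=C_{W(P)}$, where each set $\mathbb N\setminus W(P)$ has upper density at most $b$. Then for every strategy, $p_\zeta$ has a constant value $p_n$ on $C_n$, and
$$\limsup_m\frac1m\sum_{n\le m}p_n\le b.$$

*Proof.* We have $p_n=\zeta\{P:n\notin W(P)\}$. Apply the reverse Fatou lemma to the bounded measurable functions $P\mapsto\frac1m|\{n\le m:n\notin W(P)\}|$. ∎

Fix disjoint nonempty open sets $V_0,V_1\subseteq X$. Except in Section 7, we use
$$C_n=V_0^{\,n-1}\times V_1\times X^{\mathbb N}.$$
In the binary case, $C_n$ is the event that the first 1 occurs at time $n$.

**Lemma 5.** If $\kappa(P)\le d$ for all $P\in\Lambda$, then $v_\varepsilon(\Lambda)\le\varphi_\varepsilon(d)$.

*Proof.* Given $\eta\in(0,1)$, choose integers $1\le j\le k$ with
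$$jd/k<\varepsilon,\qquad 1-j/k\le\varphi_\varepsilon(d)+\eta.$$
Let $P\in\Lambda$. By averaging, some union $W$ of $j$ residue classes modulo $k$ satisfies $P^\ell(C_W)\le jd/k$. By Lemma 3, some $B=B(\alpha,\eta)$ satisfies $P^s(C_{\mathbb N\setminus B})\le\varepsilon-jd/k$.

The test $T(P)=C_{W\setminus B}$ therefore has level $\varepsilon$. The complement of $W\setminus B$ has upper density at most $\varphi_\varepsilon(d)+2\eta$. Apply Lemma 4 and let $\eta\to0$. ∎

## 5. Constructing reports

The first lemma is the minimax step used in [1].

**Lemma 6.** Suppose $\sup_{P\in\Lambda}M(T(P)^c)\ge b$ for every $M\in\mathbb P$. Then for each $\gamma>0$, some finite strategy has $\inf_\omega p_\zeta(\omega)>b-\gamma$.

*Proof.* Work in the space of bounded measurable functions with the supremum norm. If the conclusion fails, the convex hull of the functions $1_{T(P)^c}$ misses the open convex set $O=\{f:\inf f>b-\gamma\}$. By Hahn–Banach, some nonzero continuous functional $L$ satisfies $L(1_{T(P)^c})\le L(f)$ for all $P\in\Lambda$ and $f\in O$.

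Since $L$ is bounded below on $O$, it is positive. Normalize it so that $L(1)=1$. Then $M(E)=L(1_E)$ satisfies $M(T(P)^c)\le b-\gamma$ for all $P$, a contradiction. ∎

The space $\Omega$ has a countable base, and its nonempty open sets are infinite. Recursively choose distinct points, one for each pair consisting of an index $n$ and a nonempty basic open set, lying in that set. This gives pairwise disjoint countable dense sets $Y_1,Y_2,\dots$. We write $Y_W=\bigcup_{n\in W}Y_n$.

The next lemma strengthens [1, Theorem 14], from which we take the use of these sets.

**Lemma 7.** For every charge $N$ there is a large charge $\tilde N$ of the same total mass such that $\tilde N(U)\ge N(U)$ for all open $U$. In particular, $\tilde N=N$ on clopen subsets of $\Omega$.

*Proof.* We may assume that $N$ is a probability. Fix $n$ and a finite family $\mathcal U$ of open sets. For each nonempty cell $C$ of the partition generated by $\mathcal U$, put mass $N(C)$ at a point of $Y_n$ that lies in every member of $\mathcal U$ containing $C$. Such a point exists because $Y_n$ is dense. The resulting probability is carried by $Y_n$ and dominates $N$ on $\mathcal U$.

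Take a cluster point in the compact space $[0,1]^\Sigma$ as $\mathcal U$ increases. This gives $N_n\in\mathbb P$, carried by $Y_n$, that dominates $N$ on all open sets. Let $\tilde N$ be a cluster point of the averages $(N_1+\dots+N_m)/m$. It also dominates $N$ on open sets. Moreover, $\tilde N(Y_W)$ equals the density of $W$ whenever that density exists.

Apply Lemma 3 to $S=\tilde N^s$ and the events $Y_n$. Since $S\le\tilde N$ is carried by $Y_{\mathbb N}$, we get
$$S(\Omega)\le\gamma+\tilde N(Y_{B(\alpha,\eta)})=\gamma+\eta.$$
As $\gamma$ and $\eta$ are arbitrary, $S=0$. ∎

We will use Sikorski's extension theorem: a homomorphism from a Boolean subalgebra into a complete Boolean algebra extends to the whole algebra. Measure algebras of finite measures are complete.

**Lemma 8.** Let $\mathcal V$ be a nonempty family of nonempty open sets that is closed under finite intersections. Let $(\mathfrak B,\nu)$ be the measure algebra of a nonzero finite measure, with a dense subset of size at most $\mathfrak c$. Then there is a charge $R$ with $\mathfrak A(R)\cong\mathfrak B$ and $R(V^c)=0$ for all $V\in\mathcal V$.

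*Proof.* By the Fichtenholz–Kantorovich theorem there is an independent family $(A_i)_{i<\mathfrak c}$ of subsets of $\mathbb N$. Any finite intersection of sets $Y_{A_i}$ and their complements, with distinct indices, contains some $Y_n$. It therefore meets every $V\in\mathcal V$.

Let $I$ be the ideal of events that miss some member of $\mathcal V$. By the previous paragraph, the sets $Y_{A_i}$ freely generate a subalgebra of $\Sigma/I$. Map these generators onto a dense subset of $\mathfrak B$, and extend by Sikorski's theorem to a homomorphism $\theta:\Sigma/I\to\mathfrak B$.

Put $R(E)=\nu(\theta[E])$. Then $R$ vanishes on $I$. The map $\theta$ preserves measure and has dense range, so it induces an isomorphism $\mathfrak A(R)\cong\mathfrak B$. ∎

For example, in the binary case take $\mathcal V=\{x^t:t\ge1\}$ and let $\mathfrak B$ be the Lebesgue measure algebra. We obtain a mergeable opinion $R$ with $R_\sigma(\{x\})=1$. By Lemma 2(d), $D(R,\mathcal F)=1$.

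We also use Maharam's theorem in its relative form [9, 331I and 333C]. Suppose two measure algebras have the same finite mass and are homogeneous of the same uncountable Maharam type. Then they are isomorphic, and every measure-preserving isomorphism between separable closed subalgebras extends to an isomorphism of the whole algebras. Here "homogeneous of type $\mathfrak c$" means that every nonzero principal ideal has metric density $\mathfrak c$.

**Lemma 9.** Let $\Sigma$ be Borel, let $P\in\mathbb P$, and let $L$ be a large charge of mass $\kappa(P)$. Then $P^s+L$ is isomorphic to $P$. In the binary case, if $L=P^\ell$ on $\mathcal F$, the isomorphism can be chosen to preserve every cylinder.

*Proof.* We may assume $\kappa(P)>0$. Since $|\Sigma|\le\mathfrak c$, both $\mathfrak A(L)$ and $\mathfrak A(P^\ell)$ are homogeneous of type $\mathfrak c$, so they are isomorphic. If $L=P^\ell$ on $\mathcal F$, the identity on $\mathcal F$ induces an isomorphism between its closures in the two algebras. These closures are separable, so that isomorphism extends. In either case, take the product with the identity on $\mathfrak A(P^s)$ and use Lemma 1. ∎

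## 6. Proofs of Theorems 1–3

**Proof of Theorem 1.** (a) A mergeable $P$ is small. By Lemma 3 there is an irrational $\alpha_P$ such that
$$T(P)=C_{\mathbb N\setminus B(\alpha_P,\eta/2)}$$
has $P$-probability at most $\varepsilon$. By Lemma 4 with $b=\eta/2$, every strategy has $p_\zeta\le\eta$ on some $C_n$.

(b) Let $x=(0,0,\dots)$. For $P\in\Delta_{\rm BD}$, Lemma 2(a) and (d) give $P(x^t)\to0$. For these $P$, redefine $T(P)=\bigcup_{n>t}C_n\subseteq x^t$, where $t$ is chosen so that $P(x^t)\le\varepsilon$. The accepted indices form a finite set, so Lemma 4 still gives (a). These new rejection sets have the finite intersection property.

(c) Suppose a test of level $\varepsilon$ on the mergeable opinions is nonmanipulable. Let $\mathcal V$ consist of the finite intersections of its rejection sets. Lemma 8, applied to the Lebesgue measure algebra, gives a mergeable opinion $R$ with $R(V)=1$ for all $V\in\mathcal V$. Then $R(T(R))=1>\varepsilon$, a contradiction. ∎

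**Proof of Theorem 2.** All three paradigms satisfy $\kappa\le d$, so Lemma 5 gives the upper bounds.

For the lower bounds, fix $M\in\mathbb P$ and a mergeable opinion $P_0$, which exists by Lemma 8. Put
$$P=(1-d)P_0+d\tilde M.$$
By Lemma 1, this is the decomposition of $P$ into its small and large parts. Both have atomless algebras, so $P$ is an opinion. The largest small element $s$ has measure $1-d$, and the ideal below it is separable. Choose a countable $G$ whose closure contains this ideal. Lemma 2(c) gives $\delta(P)\le d$.

In the binary case we can also arrange that $D(P,\mathcal F)\le d$. The i.i.d. Bernoulli laws with parameter in $(0,1)$ are uncountably many and mutually singular. So one of them, $\nu$, is singular to $M_\sigma$. By Sikorski's theorem, extend the natural homomorphism from $\mathcal F$ into the measure algebra of $\nu$ to all of $\Sigma$. Let $P_0$ be its composition with $\nu$. Then $P_0$ is an opinion, $P_0=\nu$ on $\mathcal F$, and $\mathcal F$ is dense in $\mathfrak A(P_0)$.

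By singularity there are $F_j\in\mathcal F$ with $P_0(F_j)\to1$ and $\tilde M(F_j)=M(F_j)\to0$. Thus $F_j\to s$ in $\mathfrak A(P)$. Every element below $s$ is a limit of elements $F\cap s$ with $F\in\mathcal F$, so it lies in the closure of $\mathcal F$. Lemma 2(c) gives $P\in\Delta_d$.

Now let $d>\varepsilon$, and let $T$ be a test of level $\varepsilon$ on any of the three paradigms. Since $T(P)$ is open,
$$\varepsilon\ge P(T(P))\ge d\,M(T(P)).$$
Lemma 6 gives the lower bound $1-\varepsilon/d$. For $d\le\varepsilon$ the lower bound $0$ is trivial.

Finally, let $d<\varepsilon$ and fix a path $x$. By Lemma 2(d), each $P\in\Delta_d$ has a time $t_P$ with $P(x^{t_P})\le\varepsilon$. The test $T(P)=x^{t_P}$, which is the test used in [1], is nonmanipulable. ∎

**Proof of Theorem 3.** (a) Lemma 5 gives the upper bound. For the lower bound, let $T$ have level $\varepsilon$, let $M\in\mathbb P$, and let $P\in\Lambda$. By Lemmas 7 and 9, $P'=P^s+\kappa(P)\tilde M$ belongs to $\Lambda$. Therefore $\kappa(P)\,M(T(P'))\le\varepsilon$, which gives
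$$M(T(P')^c)\ge\varphi_\varepsilon(\kappa(P)).$$
The function $\varphi_\varepsilon$ is continuous and nondecreasing. Take the supremum over $P$ and apply Lemma 6.

(b) By (a), $\Lambda$ is testable exactly when $\kappa$ vanishes on $\Lambda$. Now use Lemma 2(a).

(c) Under CH, "fewer than $\mathfrak c$" means countable, so the statement follows from (b).

If CH fails, apply Lemma 8 to the measure algebra of the fair product measure on $\{0,1\}^{\omega_1}$. This algebra is atomless and has metric density $\aleph_1<\mathfrak c$. We obtain an opinion that is small but not mergeable. By (a), its isomorphism class is a testable invariant paradigm of opinions, and it has no mergeable member. ∎

## 7. Proof of Theorem 4

**The lower bound in (a).** Let $T$ have level $\varepsilon$. Fix $M\in\mathbb P$ and put $\mu=M_\sigma$. For each event $E$, the set function $F\mapsto M(E\cap F)$ on $\mathcal F$ extends to a Borel measure bounded by $\mu$. Let $g_E:\Omega\to[0,1]$ be its density with respect to $\mu$. Up to $\mu$-null sets, $g_E$ is finitely additive in $E$, and $g_F=1_F$ for $F\in\mathcal F$. Also $\int g_E\,d\mu=M(E)$.

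Given $P\in\Lambda$, write the Lebesgue decomposition $\rho_P=f\mu+\rho^\perp$. Define a charge
$$N(E)=\int g_Ef\,d\mu+\rho^\perp(E).$$
On $\mathcal F$ we have $\tilde N=N=\rho_P=P^\ell$. By Lemma 9, $P'=P^s+\tilde N$ belongs to $\Lambda$.

Let $U=T(P')$. Choose a version $g$ of $g_U$ that vanishes on a $\mu$-null Borel set carrying $\rho^\perp$. Then
$$\int g\,d\rho_P\le N(U)\le\tilde N(U)\le P'(U)\le\varepsilon.$$
Hence $M(U^c)=\int(1-g)\,d\mu\ge\beta_\varepsilon(\rho_P,\mu)$. Take the supremum over $P$ and apply Lemma 6.

**The upper bound in (a).** Fix $\mu$ and $\eta\in(0,1)$, and put $b=\sup_{P\in\Lambda}\beta_\varepsilon(\rho_P,\mu)$. We first choose disjoint cylinders that do not depend on the report.

Cover a countable dense set of $\mu$-null points by an open set of measure at most $\eta$. Its complement $K$ is closed and nowhere dense. The probability $\mu'=\mu(\cdot\mid K)$ satisfies $\|\mu'-\mu\|\le\eta$.

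By the strong law of large numbers, there is a sequence $(x_n,u_n)\in K\times[0,1)$ that visits each product of a cylinder and a rational interval with frequency equal to its $\mu'\times\mathrm{Leb}$ measure. Recursively choose cylinders
$$C_n\subseteq(x_n)^n\setminus(K\cup C_1\cup\dots\cup C_{n-1}).$$
This is possible because $x_n\in K$ lies in none of the earlier cylinders, and $K$ is closed and nowhere dense.

Now fix $P\in\Lambda$. Take a function that attains $\beta_\varepsilon(\rho_P,\mu)$ within $\eta$. Multiply it by $1-\eta$ and approximate it in $L^1(\rho_P+\mu')$. For some $t$ and $k$, this gives a function $g$ of the first $t$ coordinates, with values in $\{0,\frac1k,\dots,1\}$, such that
$$\int g\,d\rho_P<\varepsilon,\qquad\int(1-g)\,d\mu'\le b+4\eta.$$
For $j=0,\dots,k-1$, let
$$W_j=\{n\ge t:\ (u_n+j/k)\bmod1<g(x_n)\}.$$
Each $W_j$ has density $\int g\,d\mu'$. Each $n\ge t$ lies in exactly $kg(x_n)$ of these sets, and $g=g(x_n)$ on $C_n$. Therefore $\frac1k\sum_j1_{C_{W_j}}\le g$. Since $g$ is a simple function over $\mathcal F$, some $j$ satisfies
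$$P^\ell(C_{W_j})\le\int g\,dP^\ell=\int g\,d\rho_P.$$

By Lemma 3, choose $B=B(\alpha,\eta)$ with $P^s(C_{\mathbb N\setminus B})\le\varepsilon-\int g\,d\rho_P$. The test $T(P)=C_{W_j\setminus B}$ has level $\varepsilon$. Its accepted indices have upper density at most $b+5\eta$. Lemma 4 gives $v_\varepsilon(\Lambda)\le b+5\eta$. Let $\eta\to0$ and take the infimum over $\mu$.

**Part (b).** If $\varepsilon>\varepsilon^*$, choose $x$ with $P_\sigma(\{x\})<\varepsilon$ for all $P\in\Lambda$. The test $T(P)=x^{t_P}$, with $t_P$ sufficiently large, has level $\varepsilon$ and is nonmanipulable.

Now let $\varepsilon<\varepsilon^*$, and suppose $T$ is a nonmanipulable test of level $\varepsilon$. By compactness, some path $x$ lies in the closure of every finite intersection $U$ of rejection sets. The sets $U\cap x^t$ then form a family $\mathcal V$ as in Lemma 8.

Choose $P\in\Lambda$ with $P_\sigma(\{x\})>\varepsilon$. Let $e=\bigcap_tx^t$ in the Stone space. Write $P=P_1+P_2$ by restricting $\hat P$ to $e^c$ and to $e$, respectively, so that $P_2(\Omega)>\varepsilon$.

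Lemma 8 gives a charge $R$ isomorphic to $P_2$ with $R(V^c)=0$ for all $V\in\mathcal V$. In particular, $\hat R$ is carried by $e$. For $P'=P_1+R$ we thus have
$$\mathfrak A(P)=\mathfrak A(P_1)\times\mathfrak A(P_2)\cong\mathfrak A(P_1)\times\mathfrak A(R)=\mathfrak A(P'),$$
using the identity on the first factor.

In both products, the second coordinate of a cylinder is $1$ if the cylinder contains $x$, and $0$ otherwise. So the isomorphism preserves cylinders, and $P'\in\Lambda$. But $T(P')$ contains a member of $\mathcal V$. Hence $P'(T(P'))\ge R(\Omega)>\varepsilon$, a contradiction. ∎

## References

1. L. Pomatto, N. Al-Najjar and A. Sandroni, Merging and testing opinions, *Ann. Statist.* 42 (2014), 1003–1028.
2. N. Al-Najjar, L. Pomatto and A. Sandroni, Claim validation, *Amer. Econ. Rev.* 104 (2014), no. 11.
3. E. Dekel and Y. Feinberg, Non-Bayesian testing of a stochastic prediction, *Rev. Econ. Stud.* 73 (2006), 893–906.
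4. W. Olszewski and A. Sandroni, A nonmanipulable test, *Ann. Statist.* 37 (2009); arXiv:0904.0338.
5. L. Pomatto, Testable forecasts, *Theoretical Economics* 16 (2021), 129–160.
6. M. Larsson, J. Ruf and A. Ramdas, A complete characterization of testable hypotheses, arXiv:2601.05217 (2026).
7. K. P. S. Bhaskara Rao and M. Bhaskara Rao, *Theory of Charges*, Academic Press, 1983.
8. P. Borodulin-Nadzieja, J. Cancino-Manríquez and A. Morawski, P-measures in models without P-points, arXiv:2401.14042 (2024).
9. D. H. Fremlin, *Measure Theory, Vol. 3: Measure Algebras*, Torres Fremlin, Chapter 33.
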